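\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Drift Analysis and Monotone Polynomials:\\ The Conjecture of Wegener and Witt}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The (1+1) evolutionary algorithm searches for a maximum of $f:\{0,1\}^n\to\R$ by flipping every bit of its current string with probability $c/n$ and keeping the result unless $f$ has decreased. Wegener and Witt conjectured that for $c=1$ it needs $O(2^d\frac nd\log(\frac nd+1))$ rounds in expectation on every polynomial of degree $d$ with non-negative coefficients. We show that for every constant $c>0$ and all $1\le d\le n$ the worst case over these polynomials is
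$\Theta\big(2^d\,\tfrac nd\,\min\{d+\log n,\tfrac nd\}\big)$.
Thus the conjecture is true for $d=O(\log n)$ and for $d=\Omega(n)$, and false in between. In particular, the $O(n\log n)$ bound for linear functions extends to every fixed degree, with arbitrary weights and arbitrarily many terms.
\end{abstract}

\section{Introduction}

A central aim in the theory of evolutionary algorithms is to find runtime bounds that hold for a whole class of functions. The standard test case is the (1+1) evolutionary algorithm, or \emph{EA}. It maintains a single search point $\xi\in\{0,1\}^n$. In every round it produces an \emph{offspring} $\xi'$ by flipping the bits of $\xi$ independently with probability $c/n$, and it moves to $\xi'$ if $f(\xi')\ge f(\xi)$. The number of rounds until it arrives at a maximum of $f$ is the \emph{optimization time}. On linear functions this time is $O(n\log n)$. This was shown for $c=1$ by Droste, Jansen and Wegener~\cite{DJW} and for all constants $c$ by Doerr and Goldberg~\cite{DG}, and Witt~\cite{Witt} determined the leading constant. Strictly monotone functions behave differently. They are optimized in time $O(n\log n)$ for $c<1$~\cite{DJSWZ} and in time $O(n\log^2n)$ for $c$ up to slightly more than one~\cite{LMS}, but they can require exponential time for larger constants~\cite{DJSWZ,LS}.

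Between linear functions and arbitrary monotone functions lie the \emph{monotone polynomials} of degree $d$, that is, the polynomials with non-negative coefficients. They combine two difficulties: an improvement may undo earlier progress, and the algorithm may have to cross large plateaus. Because of the plateaus, the upper bounds for strictly monotone functions do not apply. Wegener and Witt~\cite{WW} proved that randomized local search, which flips one bit per round, optimizes every such polynomial in expected time
\begin{equation}\label{eq:conj}
O\Big(2^d\,\frac nd\,\log\Big(\frac nd+1\Big)\Big),
\end{equation}
and they conjectured that the same bound holds for the EA with $c=1$. For this algorithm they obtained the bound $O(N2^dn/d)$ for polynomials of small degree with $N$ terms, which can be of order $n^3$ already for $d=2$. Doerr, Sudholt and Witt~\cite{DSW} later analysed separable functions, which include the polynomials whose terms have pairwise disjoint sets of variables. The order~\eqref{eq:conj} is attained by the royal road functions~\cite{WW,DSW}. For overlapping terms the conjecture has, as far as we know, remained open for every $d\ge2$.

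In this paper we determine the worst-case expected optimization time up to a constant factor, for all degrees and all constants $c>0$. It is
\[
\Theta\Big(2^d\,\frac nd\,\min\Big\{d+\log n,\frac nd\Big\}\Big).
\]
This confirms the conjecture for $d=O(\log n)$ and for $d=\Omega(n)$, and refutes it for all degrees in between. For $d=\sqrt n$ the bound~\eqref{eq:conj} is too small by a factor of order $\sqrt n/\log n$. The precise statements are in Section~\ref{sec:poly}.

Our starting point is the approach of Lengler and Steger~\cite{LS}. They rescale the distance to the optimum before applying a drift theorem, and they treat a linear function by splitting off regions of high weight that are so short that a mutation rarely hits them twice. The variables of a polynomial have no weights of their own, so we form the regions by distributing the weight of each term among its variables. As in~\cite{DG,Witt}, the resulting potential depends on $f$. The lower bound uses the mechanism behind the hard functions of~\cite{DJSWZ,LS}: an improvement of high order is accepted whatever it does to the bits of low order.

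\section{Basic Tools}\label{sec:tools}

We collect four general statements. All of them are known, and we include the short proofs of all but Harris' inequality. The first is the additive drift theorem (cf.~\cite{HY,LS}), in a form that allows the drift to vary.

\begin{theorem}\label{thm:drift}
Let $(X_t)_{t\ge0}$ be a bounded non-negative process adapted to a filtration $(\cF_t)$, let $\sigma$ be a stopping time, and let $Y_0,Y_1,\ldots$ be non-negative random variables. Assume that $\Exp[X_t-X_{t+1}\mid\cF_t]\ge\Exp[Y_t\mid\cF_t]$ whenever $t<\sigma$. Then $\Exp[\sum_{t<\sigma}Y_t]\le\Exp[X_0]$. If $\sigma$ is bounded, then even $\Exp[X_\sigma]+\Exp[\sum_{t<\sigma}Y_t]\le\Exp[X_0]$.
\end{theorem}
\begin{proof}
For bounded $\sigma$, multiply the assumption by the indicator of $t<\sigma$, take expectations and sum over $t$. The general case follows by applying this to $\min\{\sigma,s\}$ and letting $s\to\infty$.
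\end{proof}

\begin{theorem}[Harris~\cite{Harris}]\label{thm:harris}
If $x\in\{0,1\}^n$ has independent coordinates and $g,g':\{0,1\}^n\to\R$ are non-decreasing, then $\Exp[g(x)g'(x)]\ge\Exp[g(x)]\,\Exp[g'(x)]$.
\end{theorem}

A function $F$ on the subsets of a finite set $\cM$ is \emph{submodular} if $F(\cA\cup\cB)+F(\cA\cap\cB)\le F(\cA)+F(\cB)$ for all $\cA,\cB$. If $F$ is also non-decreasing, then
\begin{equation}\label{eq:dimret}
F(\cB\cup\cG)-F(\cB)\le F(\cA\cup\cG)-F(\cA)\qquad\text{for all $\cA\subseteq\cB$ and all $\cG$.}
\end{equation}
The next lemma is a variant of a sampling lemma of Feige, Mirrokni and Vondr\'ak~\cite{FMV}. It requires no independence.

\begin{lemma}\label{lem:sample}
Let $F$ be non-decreasing and submodular, let $\cA\subseteq\cM$, and let $\cB\supseteq\cA$ be a random set that contains each element of $\cM$ with probability at least $\alpha$. Then $\Exp[F(\cB)]-F(\cA)\ge\alpha(F(\cM)-F(\cA))$.
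\end{lemma}
\begin{proof}
Add the elements $M_1,M_2,\ldots$ of $\cM\setminus\cA$ to $\cA$ one by one, and let $\Delta_j\ge0$ be the increase of $F$ caused by $M_j$. Then $\sum_j\Delta_j=F(\cM)-F(\cA)$, and~\eqref{eq:dimret} gives $F(\cB)-F(\cA)\ge\sum_{j:M_j\in\cB}\Delta_j$. Now take expectations.
\end{proof}

Finally, let $\cM$ be a family of non-empty subsets of $[n]$ with weights $w_M>0$, and write $w(\cA):=\sum_{M\in\cA}w_M$. An \emph{allocation} of $\cA\subseteq\cM$ splits the weight of each $M\in\cA$ into non-negative shares $a_{M,i}$, $i\in M$. The \emph{load} of $i\in[n]$ is the sum $y_i$ of the shares that $i$ receives. For $\theta>0$ we define
\[
N_\theta(\cA):=\max\ \sum_{i=1}^n\min\{y_i/\theta,1\},
\]
where the maximum is over all allocations of $\cA$. One may think of $N_\theta(\cA)$ as the fractional number of indices that $\cA$ can supply with weight $\theta$. The following facts belong to the theory of lexicographically optimal bases of polymatroids~\cite{Fuj}.

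\begin{lemma}\label{lem:alloc}
Every $\cA\subseteq\cM$ has an allocation that attains the maximum for all $\theta>0$ simultaneously. Moreover, $N_\theta(\cA)$ is continuous and non-increasing in $\theta$, and non-decreasing and submodular in $\cA$.
\end{lemma}
\begin{proof}
For $I\subseteq[n]$ let $\psi(\cA,I):=|I|+w(\{M\in\cA:M\not\subseteq I\})/\theta$. Every allocation satisfies
\[
\sum_i\min\{y_i/\theta,1\}\le|I|+\sum_{i\notin I}y_i/\theta\le\psi(\cA,I).
\]
Take an allocation that minimizes $\sum_iy_i^2$. In it, every $M$ gives positive shares only to those of its elements that have the smallest load, as otherwise a small transfer would decrease the sum. Hence for $I=\{i:y_i\ge\theta\}$ no set $M\not\subseteq I$ gives anything to $I$, and both inequalities are tight. So this allocation is optimal for every $\theta$, and $N_\theta(\cA)=\min_I\psi(\cA,I)$. This formula yields continuity and both monotonicity statements. Submodularity follows from
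\[
\psi(\cA\cup\cB,I\cup J)+\psi(\cA\cap\cB,I\cap J)\le\psi(\cA,I)+\psi(\cB,J),
\]
which can be checked for each $M$ separately. For $M\in\cA\cap\cB$ use $\one[M\not\subseteq I\cup J]+\one[M\not\subseteq I\cap J]\le\one[M\not\subseteq I]+\one[M\not\subseteq J]$. For $M\in\cA\setminus\cB$ use $\one[M\not\subseteq I\cup J]\le\one[M\not\subseteq I]$, and symmetrically for $M\in\cB\setminus\cA$.
\end{proof}

\section{Example: A Single Monomial}\label{sec:walk}

From now on $c>0$ is fixed and $n$ is sufficiently large. All constants hidden in asymptotic notation depend only on $c$. In particular, they do not depend on the degree or on the weights. We write
\[
p:=c/n<1/2,\qquad q:=1-2p,\qquad\lambda:=e^{-2c}\le(1-p)^n,\qquad\tau_k:=2^kn/k .
\]
So $\lambda$ is a lower bound for the probability that a mutation leaves a given set of bits untouched. Note that $\tau_k$ is non-decreasing for integers $k\ge1$.

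If $f$ is a product of $k$ variables, then the EA accepts every offspring until it finds an optimum. On these $k$ bits it thus performs the \emph{free walk}, which in each step flips every bit independently with probability $p$. Let $h_k(z)$ be the expected number of steps in which the free walk reaches the all-ones string from a string with $z$ zero bits. Such hitting times were studied in~\cite{GKS}, and the Fourier formula used below appears in the work of Doerr and Kelley~\cite{DK}. We also need to know that the starting point hardly matters.

\begin{lemma}\label{lem:walk}
Let $1\le k\le n$. The function $h_k$ is non-decreasing, and $h_k(z)=\Theta(\tau_k)$ for $1\le z\le k$. From any string with at least one zero bit, the free walk reaches the all-ones string within $t$ steps with probability $O(1/k+t/\tau_k)$.
\end{lemma}
\begin{proof}
Let $u_j:=1/(1-q^j)$. Since $1-2pj\le q^j\le1/(1+2pj)$, we have $u_j=\Theta(n/j)$ for $1\le j\le n$. If $Z$ is the set of zero bits, then
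\begin{equation}\label{eq:fourier}
h_k(|Z|)=\sum_{\emptyset\ne A\subseteq[k]}\big(1-(-1)^{|A\cap Z|}\big)u_{|A|}.
\end{equation}
Indeed, one step multiplies $(-1)^{|A\cap Z|}$ in expectation by $q^{|A|}$. So for $Z\ne\emptyset$ the right-hand side changes in expectation by $\sum_{A\neq\emptyset}(-1)^{|A\cap Z|}=-1$, and for $Z=\emptyset$ it is zero. Expanding $u_j$ as a geometric series gives
\[
h_k(z)=\sum_{t\ge0}\Big((1+q^t)^k-(1+q^t)^{k-z}(1-q^t)^z\Big),
\]
which is non-decreasing in $z$. From~\eqref{eq:fourier} we get $h_k(1)\ge2^ku_k=\Omega(\tau_k)$ and $h_k(k)\le O(n)\sum_j\binom kj/(j+1)=O(\tau_k)$. Moreover, $u_j-u_{j+1}=u_{j+1}q^j/(1+q+\dots+q^{j-1})\le u_{j+1}/j$, and thus
\[
h_k(k)-h_k(1)=2\sum_{j\text{ odd}}\binom{k-1}j(u_j-u_{j+1})\le O(n)\sum_j\binom{k-1}j\frac1{(j+1)(j+2)}=O(\tau_k/k).
\]
If $\pi$ is the probability in the last statement of the lemma, then the Markov property at time $t$ gives $h_k(1)\le t+(1-\pi)h_k(k)$. Hence $\pi\le(h_k(k)-h_k(1)+t)/h_k(k)=O(1/k+t/\tau_k)$.
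\end{proof}

\section{Monotone Polynomials}\label{sec:poly}

A \emph{monotone polynomial of degree at most $d$} is a function
\[
f(\xi)=\sum_{M\in\cM}w_M\,\xi_M,\qquad\xi_M:=\prod_{i\in M}\xi_i,
\]
where $\cM$ is a non-empty family of non-empty subsets of $[n]$ of size at most $d$, and the weights $w_M$ are positive reals. The members of $\cM$ are the \emph{monomials}. An additive constant would not affect the EA, and by symmetry our results remain true if some variables $\xi_i$ are replaced by $1-\xi_i$ throughout. We call a set $M$ \emph{active} in $\xi$ if $\xi_M=1$, and we write $\cA(\xi)$ for the family of active monomials. A variable is \emph{relevant} if it occurs in some monomial. The optima of $f$ are the points in which all relevant variables are one.

We denote by $\xi^t$ the search point of the EA after $t$ rounds, and by $T$ the first time at which $\xi^t$ is an optimum. The starting point $\xi^0$ is uniformly random, but our upper bounds hold for every starting point. We abbreviate $\tau:=\tau_d=2^dn/d$.

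\begin{theorem}\label{thm:main}
Let $c>0$ be a constant and $1\le d\le n$. For the EA with mutation rate $c/n$, the supremum of $\Exp[T]$ over all monotone polynomials of degree at most $d$ is $\Theta(\tau\cdot\min\{d+\log n,\,n/d\})$.
\end{theorem}

The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Before that we show that selection can delay the activation of any one set by at most a constant factor.

\begin{lemma}\label{lem:activate}
There is a constant $C$ such that the following holds for $H_k:=\lceil C\tau_k\rceil$. Let $f$ be non-decreasing and let $I\subseteq[n]$ have size at most $k$. Then from every starting point, with probability at least $1/2$ the set $I$ is active in at least one of the points $\xi^0,\ldots,\xi^{H_k}$.
\end{lemma}
\begin{proof}
As $\tau_k$ is non-decreasing, we may assume $|I|=k$. Let $z(\xi)$ be the number of zero bits of $\xi$ in $I$, and fix a search point $\xi$ with $z(\xi)\ge1$. The offspring $\xi'$ has independent coordinates. Both $h_k(z(\xi))-h_k(z(\xi'))$ and the indicator of $f(\xi')\ge f(\xi)$ are non-decreasing functions of $\xi'$. The first has expectation one, by the definition of $h_k$, and the second has expectation at least $\lambda$. By Theorem~\ref{thm:harris}, one round of the EA therefore decreases $h_k(z(\xi^t))$ in expectation by at least $\lambda$. By Theorem~\ref{thm:drift}, the expected time until $I$ is active is at most $h_k(k)/\lambda=O(\tau_k)$, and Markov's inequality completes the proof.
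\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

We begin with the royal road functions. The following bound goes back to~\cite{WW,DSW}. We give a proof that covers all $c$ and $d$.

\begin{lemma}\label{lem:royal}
Let $f$ be the sum of $m:=\lfloor n/d\rfloor$ pairwise disjoint monomials of size $d$ and weight one. Then $\Exp[T]=\Omega(\tau\log(m+1))$.
\end{lemma}
\begin{proof}
Call a monomial \emph{hit} by time $t$ if it is active in $\xi^0$ or in one of the first $t$ offspring. Let $\cF_t$ record which of the first $t$ offspring were accepted and, for each monomial hit so far, the time of the first hit and its bits in all parents and offspring from that round on. Let $P$ be the transition matrix of the free walk on $\{0,1\}^d$, and let $\one$ be the all-ones string.

We claim that, given $\cF_t$, the restrictions of $\xi^t$ to the monomials not yet hit are independent, with a common law $\mu_t$ such that $\mu_t(\one)=0$ and $\mu_t(x)$ is a non-decreasing function of the number of zero bits of $x$. This is clear for $t=0$. In round $t+1$, whether a monomial is hit depends only on its own bits, and acceptance depends only on the monomials hit by time $t+1$. So the others remain independent. Their new law is proportional to $\mu_t(x)(1-P(x,\one))$ if the offspring is rejected. If it is accepted, their law on the strings $x\ne\one$ is proportional to $\sum_{x'}P(x,x')\mu_t(x')$, as $P$ is symmetric. Both expressions are again non-decreasing functions of the number of zero bits. For the second one, note that a step of the free walk amounts to resampling each bit uniformly with probability $2p$, which preserves monotonicity. This proves the claim.

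Since $P(x,\one)$ decreases with the number of zero bits, Chebyshev's sum inequality shows that a remaining monomial is hit in round $t+1$ with conditional probability
\[
\sum_{x\ne\one}\mu_t(x)P(x,\one)\le\frac1{2^d-1}\sum_{x\ne\one}P(x,\one)\le\frac{pd}{2^d-1}=:\eta\le\frac12,
\]
independently of the others. Hence the number of monomials not hit by time $t$ stochastically dominates $\Bin(m,(1-\eta)^t/2)$. For $t:=\lfloor\ln(m+1)/(2\eta)\rfloor$ we have $(1-\eta)^t\ge1/(m+1)$, and so $\Pr[T\le t]\le e^{-m/(2m+2)}\le e^{-1/4}$. As $1/\eta=\Omega(\tau)$, the lemma follows.
\end{proof}

On a royal road function all monomials are found in parallel. Overlapping monomials can force the EA to find them one after the other.

\begin{theorem}\label{thm:lower}
For $4\log_2n\le d\le n/2$ there is a monotone polynomial of degree $d$ with $\Exp[T]=\Omega(\tau\cdot\min\{d,n/d\})$.
\end{theorem}
\begin{proof}
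Let us first describe the idea. The polynomial consists of stages of decreasing priority. Each stage has a core of $d-1$ bits, which takes time about $\tau$ to find. An active core unlocks about $n/d$ further bits. These are set to one in a quick burst of improvements, each of which is accepted whatever it does to later stages. The burst thus exposes every later core to about $n/d$ mutations, which is enough to destroy it with constant probability. So a constant fraction of the cores has to be found anew when its turn comes.

For the formal construction let $r:=d-1$, $s:=\lceil n/d\rceil$ and $K:=\lfloor n/(r+s)\rfloor$. Then
\begin{equation}\label{eq:params}
K=\Omega(\min\{d,n/d\}),\qquad K\le\min\{d,2s\},\qquad rs\ge n/2,\qquad\tau_r=\Theta(\tau),\qquad\tau\ge n^4.
\end{equation}
Choose pairwise disjoint sets $C_1,J_1,\ldots,C_K,J_K\subseteq[n]$ with $|C_k|=r$ and $|J_k|=s$. We call $V_k:=C_k\cup J_k$ the $k$-th \emph{stage} and $C_k$ its \emph{core}. Let
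\[
f(\xi):=\sum_{k=1}^K(s+2)^{K-k}f_k(\xi),\qquad f_k(\xi):=\xi_{C_k}\Big(1+\sum_{j\in J_k}\xi_j\Big).
\]
As $f_k\in\{0,\ldots,s+1\}$, the EA compares the vectors $(f_1,\ldots,f_K)$ lexicographically. Let $T_0:=0$, and let $T_k$ be the first time at which $V_1,\ldots,V_k$ are all active. They stay active from then on, and $T=T_K$. Also, if $C_k$ is active at some time $t\ge T_{k-1}$, then it stays active. We call $k$ \emph{slow} if $C_k$ is inactive at time $T_{k-1}$.

We will repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] If a core $C_k$ is inactive at a stopping time, then, given the past, it becomes active within the next $t$ rounds with probability $O(1/d+t/\tau)$.
\end{itemize}
To see this, start a second run from the same point and with the same bit flips, but with the $k$-th summand deleted from $f$. The two runs make the same decisions before the first round in which $C_k$ is active in the offspring. The second run accepts this offspring with conditional probability at least $\lambda$, since it does so if no bit outside $V_k$ flips. Furthermore, in the second run acceptance depends only on the bits outside $V_k$, so the bits of $C_k$ follow a free walk that makes one step per accepted offspring. Thus the probability in $(*)$ is at most $1/\lambda$ times the probability that a free walk on $r$ bits reaches the all-ones string within $t$ steps. Now $(*)$ follows from Lemma~\ref{lem:walk}.

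Applying $(*)$ with $t$ a small constant multiple of $\tau$, we see that $\Exp[T_k-T_{k-1}\mid k\text{ slow}]=\Omega(\tau)$. So it suffices to show that the expected number of slow indices is $\Omega(K)$. Condition on the history up to time $T_{k-1}$, assume that $k$ is slow, and let $k'$ be the next slow index, with $k':=K+1$ if there is none. With $\alpha:=(1-\lambda)/4$, we will prove that
\begin{equation}\label{eq:jump}
\Pr[k'>k+i]\le e^{-\Omega(i)}+e^{-\alpha s/4}+O(1/d)\qquad\text{for all }1\le i\le K-k.
\end{equation}
Since $K\le\min\{d,2s\}$, summing over $i$ then gives $\Exp[k'-k]=O(1)$. The index $1$ is slow with probability at least $1/2$, and in that case the differences $k'-k$ over all slow $k$ add up to $K$. Hence the expected number of slow indices is indeed $\Omega(K)$.

It remains to prove~\eqref{eq:jump}. Fix $i$, and let $t_1$ be the first time after $T_{k-1}$ at which $C_k$ is active. We bound the probabilities of four events.

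\smallskip
\emph{(i) At time $t_1$ there are fewer than $\alpha s$ zero bits in $J_k$.}
In the rounds $T_{k-1}+1,\ldots,t_1$, acceptance does not depend on the bits in $J_k$. Indeed, either $f_k$ vanishes on both parent and offspring, or the offspring activates $C_k$ and is accepted if and only if no bit of an earlier stage flips. Condition on all flips outside $J_k$. They determine $t_1$ and which of these rounds are accepted. If $a$ of them are accepted, then at time $t_1$ the bits of $J_k$ are independent, and each is zero with probability at least $(1-q^a)/2$. By $(*)$ we have $t_1-T_{k-1}>n^2$ with probability $1-O(1/d)$, and each of these rounds that has no flip outside $J_k$ is accepted. So by the Chernoff bound we have $a\ge n$ with probability $1-O(1/d)$, in which case $(1-q^a)/2\ge2\alpha$. A second Chernoff bound shows that (i) has probability at most $e^{-\alpha s/4}+O(1/d)$.

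\smallskip
\emph{(ii) Event (i) does not occur, and $C_{k+1},\ldots,C_{k+i}$ are all active throughout $[t_1,T_k]$.}
For $t\ge t_1$ let $z_t$ be the number of zero bits in $J_k$. Call a round after $t_1$ \emph{improving} if no bit of $V_1\cup\dots\cup V_{k-1}\cup C_k$ flips and the offspring has fewer zero bits in $J_k$ than the parent. Improving rounds are accepted, and $z_t$ changes in no other round. If $z_t=z\ge1$, then the next round is improving with probability at least $zp\lambda$. The decrease $\Delta$ of $z_t$ is at most the number of flipped zero bits in $J_k$, which has distribution $\Bin(z,p)$. Using $zp\le c$ we obtain
\[
\Exp[e^\Delta\mid\text{improving}]\le\frac1{zp\lambda}\sum_{j\ge1}\frac{(ezp)^j}{j!}\le\frac{e^{1+ec}}\lambda=:e^\kappa .
\]
Let $\beta:=pir/\kappa$. Since $pir\le c\le\kappa$, we have $\beta\le1$, and Jensen's inequality gives $\Exp[e^{\beta\Delta}\mid\text{improving}]\le e^{pir}$. Independently of the flips in $V_1\cup\dots\cup V_k$, a round leaves $C_{k+1},\ldots,C_{k+i}$ untouched with probability $(1-p)^{ir}\le e^{-pir}$. Therefore
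\[
e^{-\beta z_t}\cdot\one[\text{no improving round up to time $t$ has flipped a bit of }C_{k+1}\cup\dots\cup C_{k+i}]
\]
is a bounded supermartingale for $t\ge t_1$. At time $T_k$ it equals the indicator. A core in which an accepted round flips a bit is inactive just before or just after that round. So (ii) implies that the indicator is one at time $T_k$, and hence (ii) has probability at most $e^{-\beta\alpha s}$. By~\eqref{eq:params} this is $e^{-\Omega(i)}$.

\smallskip
\emph{(iii) We have $k'>k+i$ and $T_{k+i}>t_1+n^3$.}
Let $t_2\ge t_1$ be the first time at which either all stages are active, or the first inactive stage has an inactive core. If $k'>k+i$, then $T_{k+i}\le t_2$. Between $t_1$ and $t_2$, consider the pair formed by the index of the first inactive stage and the number of zero bits in it. This pair takes at most $Ks\le n$ values and never returns to an earlier value. In each round it changes with probability at least $\lambda p$. Thus $\Exp[t_2-t_1]=O(n^2)$, and (iii) has probability $O(1/n)$.

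\smallskip
\emph{(iv) There is a first time $t_3\ge t_1$ at which one of $C_{k+1},\ldots,C_{k+i}$ is inactive, and the first core that is inactive at this time becomes active within $n^3$ further rounds.}
By $(*)$ and~\eqref{eq:params}, this has probability $O(1/d)$.

\smallskip
Now suppose that $k'>k+i$ and that none of (i), (ii), (iii) occurs. Then $t_3\le T_k\le T_{k+i}\le t_3+n^3$. Since $C_{k+1},\ldots,C_{k+i}$ are active at time $T_{k+i}$, event (iv) occurs. A union bound gives~\eqref{eq:jump}, and the theorem is proved.
\end{proof}

The lower bound in Theorem~\ref{thm:main} follows from Lemma~\ref{lem:royal} if $d<4\log_2n$ or $d>n/2$, and from Theorem~\ref{thm:lower} otherwise.

\subsection{Upper Bounds}\label{sec:upper}

The two terms of the minimum in Theorem~\ref{thm:main} come from separate arguments. The first bound is the harder one, and it contains the conjecture for $d=O(\log n)$.

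\begin{theorem}\label{thm:upper1}
There is a constant $C'=C'(c)$ such that for every monotone polynomial of degree at most $d$ and all $\rho\ge0$,
\[
\Pr[T>C'\tau(d+\log n+\rho)]\le e^{-\rho}.
\]
In particular, $\Exp[T]=O(\tau(d+\log n))$.
\end{theorem}

We first explain the approach. Fitness itself is a poor measure of progress, because the weights may be arbitrarily far apart. Instead we use the quantities $N_\theta(\cA(\xi))$ from Section~\ref{sec:tools}. If a round gains weight at most $\theta$, then $N_\theta$ cannot decrease: the gain can be allocated to the bits that have just become one, which had no load, and acceptance means that the loss is no larger than the gain. A larger gain can do damage, but essentially only to variables whose load is smaller than the gain. So we choose thresholds that cut the variables into regions of size $b=\Theta(n/d)$, and give the regions geometrically decreasing importance. A monomial is destroyed with probability at most $pd$, so the expected damage per region is about $pdb$. We make this a small constant, and then the gain pays for it. The argument only works for a region once the regions above it are almost complete. For this reason we will cut off the potential at a point that depends on its current value.

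To make this precise, let $n'$ be the number of relevant variables, and put
\[
b:=\frac{\lambda n}{12cd},\qquad L:=\lceil n'/b\rceil=O(d),\qquad R:=(48/\lambda)^2 .
\]
The function $\theta\mapsto N_\theta(\cM)$ is continuous and non-increasing. It equals $n'$ for small $\theta$, as one sees by splitting all weights evenly, and it tends to zero as $\theta\to\infty$. So there are thresholds $\theta_1>\dots>\theta_L>0$ with $N_{\theta_\ell}(\cM)=\min\{\ell b,n'\}$. We also set $\theta_0:=\infty$ and $N_\infty:=0$. For $0\le\ell\le L$ and $1\le m\le L$ define
\[
Z_\ell(\xi):=N_{\theta_\ell}(\cM)-N_{\theta_\ell}(\cA(\xi)),\qquad
F_m:=\sum_{\ell=1}^mR^{-\ell}N_{\theta_\ell},\qquad
\Phi_m(\xi):=\sum_{\ell=1}^mR^{-\ell}Z_\ell(\xi).
\]
Thus $0\le Z_\ell\le\ell b$ and $\Phi_m(\xi)=F_m(\cM)-F_m(\cA(\xi))$. By Lemma~\ref{lem:alloc}, $F_m$ is non-decreasing and submodular. If $\xi$ is an optimum, then $\Phi_L(\xi)=0$. Otherwise some relevant variable is zero and has load zero in every allocation of $\cA(\xi)$. Then $Z_L(\xi)\ge1$, and so $\Phi_L(\xi)\ge R^{-L}$.

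In a round with parent $\xi$, let $U$ be the set of flipped zero bits and $D$ the set of flipped one bits. Given $\xi$, these two sets are independent. Let $\cG$ be the family of monomials that are inactive in $\xi$, but would become active if only the bits in $U$ were flipped.

\begin{lemma}\label{lem:step}
Let $1\le m\le L$, and assume that $Z_\ell(\xi)\le b$ for all $\ell<m$. Let $\cA:=\cA(\xi)$, and let $\xi^+$ be the search point after one round. Then
\[
\Exp[\Phi_m(\xi)-\Phi_m(\xi^+)]\ge\frac\lambda2\,\Exp[F_m(\cA\cup\cG)-F_m(\cA)].
\]
\end{lemma}
\begin{proof}
We prove the inequality conditioned on $U$, so that $\cG$ is fixed and only $D$ is random. Let $k$ be the largest index in $\{0,\ldots,m\}$ with $w(\cG)\le\theta_k$. For $1\le\ell\le m$ write
\[
\Gamma_\ell:=N_{\theta_\ell}(\cA\cup\cG)-N_{\theta_\ell}(\cA)\ge0,\qquad\Delta_\ell:=N_{\theta_\ell}(\cA(\xi^+))-N_{\theta_\ell}(\cA).
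\]
Fix an allocation of $\cA$ that is optimal for all $\theta$, with loads $y_i$. Then
\begin{equation}\label{eq:loads}
N_\theta(\cA)=\sum_i\frac{y_i}{\max\{y_i,\theta\}}\qquad\text{for all }0<\theta\le\infty.
\end{equation}
Let $\cL$ be the family of monomials in $\cA$ that meet $D$, and let $\delta_i\le y_i$ be the part of the load of $i$ that comes from $\cL$. We have $\sum_i\delta_i=w(\cL)$. Each monomial meets $D$ with probability at most $pd$, so $\Exp[\delta_i]\le pd\,y_i$.

Suppose that the offspring is accepted. Then $\cA(\xi^+)=(\cA\setminus\cL)\cup\cG'$ for some $\cG'\subseteq\cG$ with $w(\cG')\ge w(\cL)$. We allocate $\cA\setminus\cL$ as before, and give the whole weight of each monomial in $\cG'$ to one of its variables in $U$. The variables in $U$ had load zero, so together they now contribute at least $\min\{w(\cG')/\theta_\ell,1\}$ to the sum that defines $N_{\theta_\ell}$. The function $y\mapsto\min\{y/\theta_\ell,1\}$ is concave and vanishes at zero. Hence the contribution of any other variable $i$ drops by at most $\delta_i/\max\{y_i,\theta_\ell\}$, and we obtain
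\begin{equation}\label{eq:onestep}
\Delta_\ell\ge\min\Big\{\frac{w(\cG')}{\theta_\ell},1\Big\}-\sum_i\frac{\delta_i}{\max\{y_i,\theta_\ell\}}.
\end{equation}
If $\ell\le k$, then $w(\cG')\le\theta_\ell$, and~\eqref{eq:onestep} gives $\Delta_\ell\ge(w(\cG')-w(\cL))/\theta_\ell\ge0$. If $\ell>k$, then $\theta_k\ge\theta_\ell$ and $\theta_k\ge w(\cG')$, so
\[
\min\Big\{\frac{w(\cG')}{\theta_\ell},1\Big\}\ge\frac{w(\cG')}{\theta_k}\ge\sum_i\frac{\delta_i}{\max\{y_i,\theta_k\}}.
\]
In both cases we thus have $\Delta_\ell\ge-E_\ell$, where $E_\ell:=0$ for $\ell\le k$ and
\[
E_\ell:=\sum_i\delta_i\Big(\frac1{\max\{y_i,\theta_\ell\}}-\frac1{\max\{y_i,\theta_k\}}\Big)\ge0\qquad\text{for }\ell>k.
\]
The inequality $\Delta_\ell\ge-E_\ell$ also holds if the offspring is rejected, since then $\Delta_\ell=0$. With probability at least $\lambda$ we have $D=\emptyset$, in which case the offspring is accepted and $\Delta_\ell=\Gamma_\ell$. Altogether,
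\begin{equation}\label{eq:expstep}
\Exp[\Phi_m(\xi)-\Phi_m(\xi^+)\mid U]\ge\lambda\sum_{\ell=1}^mR^{-\ell}\Gamma_\ell-\sum_{\ell=k+1}^mR^{-\ell}\,\Exp[E_\ell\mid U].
\end{equation}
If $k=m$ we are done, so let $k<m$. Then $Z_k(\xi)\le b$ by assumption. By~\eqref{eq:loads} and the choice of the thresholds, for $k<\ell\le m$ we get
\[
\Exp[E_\ell\mid U]\le pd\,\big(N_{\theta_\ell}(\cA)-N_{\theta_k}(\cA)\big)\le pd\,\big((\ell-k)b+Z_k(\xi)\big)\le\frac\lambda{12}(\ell-k+1).
\]
As $\sum_{j\ge0}(j+2)R^{-j}\le6$, the last sum in~\eqref{eq:expstep} is at most $\frac\lambda2R^{-(k+1)}$. On the other hand, $w(\cG)>\theta_{k+1}$ by the choice of $k$, so~\eqref{eq:onestep} for $D=\emptyset$ shows that $\Gamma_{k+1}\ge1$. Hence the right-hand side of~\eqref{eq:expstep} is at least $\frac\lambda2\sum_{\ell\le m}R^{-\ell}\Gamma_\ell$, as claimed.
\end{proof}

Lemma~\ref{lem:step} yields no progress while the EA is on a plateau. We therefore group the rounds into phases that are long enough for Lemma~\ref{lem:activate} to apply.

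\begin{lemma}\label{lem:phase}
For every non-optimal starting point $\xi^0$ there is a stopping time $\sigma\le H_d$ such that
\[
\Exp[\Phi_L(\xi^\sigma)]\le(1-\lambda/16)\,\Phi_L(\xi^0).
\]
\end{lemma}
\begin{proof}
Let $\varphi:=\Phi_L(\xi^0)$. Since $\sum_{\ell\ge1}\ell R^{-\ell}\le2/R$, we have $\varphi\le2b/R\le bR^{-1/2}$. So there is a largest $m\in[L]$ with $\varphi\le bR^{1/2-m}$. Let $\sigma$ be the first time $t$ at which $t=H_d$ or $\Phi_m(\xi^t)>bR^{1-m}$. For $t<\sigma$ and $\ell<m$ we have $Z_\ell(\xi^t)\le R^\ell\Phi_m(\xi^t)\le b$, so Lemma~\ref{lem:step} applies.

Let $\cB_t:=\cA(\xi^0)\cup\dots\cup\cA(\xi^t)$ be the family of monomials that have been active at some time up to $t$, and let $\cG_t$ be the family $\cG$ of round $t+1$. Then $\cA(\xi^t)\subseteq\cB_t$ and $\cB_{t+1}\subseteq\cB_t\cup\cG_t$. By~\eqref{eq:dimret},
\[
F_m(\cB_{t+1})-F_m(\cB_t)\le F_m(\cA(\xi^t)\cup\cG_t)-F_m(\cA(\xi^t)).
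\]
Hence Theorem~\ref{thm:drift}, with $X_t=\Phi_m(\xi^t)$ and $Y_t=\frac\lambda2(F_m(\cB_{t+1})-F_m(\cB_t))$, gives
\begin{equation}\label{eq:phase}
\Exp[\Phi_m(\xi^\sigma)]\le\Phi_m(\xi^0)-\frac\lambda2\,\Exp[F_m(\cB_\sigma)-F_m(\cB_0)].
\end{equation}
In particular $\Exp[\Phi_m(\xi^\sigma)]\le\varphi$, and Markov's inequality yields $\Pr[\sigma<H_d]\le R^{-1/2}\le1/4$. By Lemma~\ref{lem:activate}, every monomial lies in $\cB_{H_d}$ with probability at least $1/2$, and thus in $\cB_\sigma$ with probability at least $1/4$. By Lemma~\ref{lem:sample}, the expectation on the right of~\eqref{eq:phase} is at least $\Phi_m(\xi^0)/4$. We conclude that
\begin{equation}\label{eq:phase2}
\Exp[\Phi_m(\xi^\sigma)]\le(1-\lambda/8)\,\varphi .
\end{equation}

If $m=L$ this proves the lemma. Otherwise we still have to bound the terms that were cut off. For $\ell>m$ and every $\xi$ we have $N_{\theta_\ell}(\cA(\xi))\ge N_{\theta_m}(\cA(\xi))$, and hence $Z_\ell(\xi)\le Z_m(\xi)+(\ell-m)b$. Moreover, $\varphi>bR^{-1/2-m}$ by the maximality of $m$. Therefore
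\[
\Phi_L(\xi)-\Phi_m(\xi)\le\frac{R^{-m}Z_m(\xi)}{R-1}+2bR^{-m-1}\le R^{-1/2}\big(\Phi_m(\xi)+2\varphi\big).
\]
Together with~\eqref{eq:phase2} this gives $\Exp[\Phi_L(\xi^\sigma)]\le(1-\lambda/8+3R^{-1/2})\varphi=(1-\lambda/16)\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper1}]
We apply Lemma~\ref{lem:phase} repeatedly, starting each phase at the point where the previous one ended. Initially $\Phi_L\le b$, so after $j$ phases the expectation of $\Phi_L$ is at most $be^{-\lambda j/16}$. Since $\Phi_L\ge R^{-L}$ at every non-optimal point and each phase has at most $H_d$ rounds, Markov's inequality gives
\[
\Pr[T>jH_d]\le bR^Le^{-\lambda j/16}.
\]
The theorem follows because $H_d=O(\tau)$, $b=O(n)$ and $L=O(d)$.
\end{proof}

For $d>\sqrt n$ the next bound is stronger. The reason behind it is that the EA only has to wait for a long time if the missing monomials contain many variables that can still change, and then each success concerns many variables at once.

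\begin{theorem}\label{thm:upper2}
For every monotone polynomial of degree at most $d$ we have $\Exp[T]=O(\tau n/d)$.
\end{theorem}
\begin{proof}
Let $G(\xi):=w(\cM)-f(\xi)$ be the distance in fitness to the optimum, which never increases. For a relevant variable $j$ let $S_j:=\sum_{M\ni j}w_M$. We call $j$ \emph{open} at $\xi$ if $S_j\le G(\xi)$. A point with $\xi_j=0$ satisfies $G(\xi)\ge S_j$. So a relevant variable that is not open has value one, and keeps this value forever. We use the potential
\[
Q(\xi):=\sum_{j\text{ relevant}}\min\{S_j/G(\xi),\,2\}\in[0,2n],
\]
where $S_j/0:=\infty$. No summand ever decreases. If $G$ drops from $G_0$ to $(1-\delta)G_0$, then the summand of each variable $j$ that was open grows by at least $\delta S_j/G_0$.

We again work in phases. Suppose that a phase starts at a non-optimal point $\xi^0$, let $G_0:=G(\xi^0)$, and let $S$ be the sum of $S_j$ over the open variables. For an inactive monomial $M$ let $k_M\ge1$ be its number of open variables. Then $S\ge\sum_{M\text{ inactive}}k_Mw_M$. If the inactive monomials with $k_M\le d/2$ have total weight at least $G_0/2$, we put $k:=\lfloor d/2\rfloor$. In this case $S\ge G_0$ and $H_k=O(\tau2^{-d/2})=O(\tau/d)$. Otherwise we put $k:=d$, and then $S\ge dG_0/4$ and $H_k=O(\tau)$. The phase lasts for $H_k$ rounds. In both cases
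\begin{equation}\label{eq:rate}
S/G_0=\Omega(d/\tau)\cdot H_k,
\end{equation}
and the inactive monomials with $k_M\le k$ have total weight at least $G_0/2$.

Define $\cB_t$ and $\cG_t$ as in the proof of Lemma~\ref{lem:phase}. We apply Lemma~\ref{lem:activate} to the set of open variables of each of these monomials, and obtain $\Exp[w(\cB_{H_k})-w(\cB_0)]\ge G_0/4$. Given the set $U$ of round $t+1$, with probability at least $\lambda$ no one bit flips. Then $G$ decreases by $w(\cG_t)$, and this number is always at least $w(\cB_{t+1})-w(\cB_t)$. By Theorem~\ref{thm:drift}, the phase thus decreases $G$ in expectation by at least $\lambda G_0/4$. Consequently, it increases $Q$ in expectation by at least $\lambda S/(4G_0)$, which by~\eqref{eq:rate} is $\Omega(d/\tau)$ times its length. We now apply Theorem~\ref{thm:drift} to the values of $2n-Q$ at the ends of the phases. It shows that the expected total length of all phases that start at a non-optimal point is $O(n\tau/d)$.
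\end{proof}

Theorems~\ref{thm:upper1} and~\ref{thm:upper2} together give the upper bound in Theorem~\ref{thm:main}, whose proof is now complete. Our arguments make no attempt to optimize the dependence on $c$. It would be interesting to find the leading constant of the worst-case time for fixed $d\ge2$, as Witt~\cite{Witt} did for $d=1$.

\begin{thebibliography}{99}

\bibitem{DG}
Benjamin Doerr and Leslie Ann Goldberg.
\newblock Adaptive drift analysis.
\newblock {\em Algorithmica}, 65(1):224--250, 2013.

\bibitem{DJSWZ}
Benjamin Doerr, Thomas Jansen, Dirk Sudholt, Carola Winzen, and Christine Zarges.
\newblock Mutation rate matters even when optimizing monotonic functions.
\newblock {\em Evolutionary Computation}, 21(1):1--27, 2013.

\bibitem{DK}
Benjamin Doerr and Andrew James Kelley.
\newblock Fourier analysis meets runtime analysis: Precise runtimes on plateaus.
\newblock In {\em Genetic and Evolutionary Computation Conference (GECCO 2023)}, pages 1555--1564, 2023.

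\bibitem{DSW}
Benjamin Doerr, Dirk Sudholt, and Carsten Witt.
\newblock When do evolutionary algorithms optimize separable functions in parallel?
\newblock In {\em Foundations of Genetic Algorithms (FOGA 2013)}. ACM, 2013.

\bibitem{DJW}
Stefan Droste, Thomas Jansen, and Ingo Wegener.
\newblock On the analysis of the (1+1) evolutionary algorithm.
\newblock {\em Theoretical Computer Science}, 276:51--81, 2002.

\bibitem{FMV}
Uriel Feige, Vahab S. Mirrokni, and Jan Vondr\'ak.
\newblock Maximizing non-monotone submodular functions.
\newblock {\em SIAM Journal on Computing}, 40(4):1133--1153, 2011.

\bibitem{Fuj}
Satoru Fujishige.
\newblock Lexicographically optimal base of a polymatroid with respect to a weight vector.
\newblock {\em Mathematics of Operations Research}, 5(2):186--196, 1980.

\bibitem{GKS}
Josselin Garnier, Leila Kallel, and Marc Schoenauer.
\newblock Rigorous hitting times for binary mutations.
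\newblock {\em Evolutionary Computation}, 7(2):173--203, 1999.

\bibitem{Harris}
Theodore E. Harris.
\newblock A lower bound for the critical probability in a certain percolation process.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem{HY}
Jun He and Xin Yao.
\newblock Drift analysis and average time complexity of evolutionary algorithms.
\newblock {\em Artificial Intelligence}, 127(1):57--85, 2001.

\bibitem{LMS}
Johannes Lengler, Anders Martinsson, and Angelika Steger.
\newblock When does hillclimbing fail on monotone functions: An entropy compression argument.
\newblock In {\em Analytic Algorithmics and Combinatorics (ANALCO 2019)}. SIAM, 2019.

\bibitem{LS}
Johannes Lengler and Angelika Steger.
\newblock Drift analysis and evolutionary algorithms revisited.
\newblock {\em Combinatorics, Probability and Computing}, 27(4):643--666, 2018.

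\bibitem{WW}
Ingo Wegener and Carsten Witt.
\newblock On the optimization of monotone polynomials by simple randomized search heuristics.
\newblock {\em Combinatorics, Probability and Computing}, 14:225--247, 2005.
\newblock Conference version in GECCO 2003.

\bibitem{Witt}
Carsten Witt.
\newblock Tight bounds on the optimization time of a randomized search heuristic on linear functions.
\newblock {\em Combinatorics, Probability and Computing}, 22(2):294--318, 2013.

\end{thebibliography}

\end{document}
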